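\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\Et}{\acute{\mathrm E}\mathrm t}
\newcommand{\Grpd}{\mathrm{Grpd}}
\newcommand{\Gf}{\mathrm{Grpd}_{\mathrm{fin}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cIsom}{\mathcal{I}som}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\un}{\underline}
\DeclareMathOperator*{\hocolim}{hocolim}

\swapnumbers
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{fact}[prop]{Fact}
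\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{factdef}[prop]{Fact/Definition}
\newtheorem{setup}[prop]{Set Up}
\theoremstyle{remark}
\newtheorem{warning}[prop]{Warning}
\newtheorem{scholion}[prop]{Scholion}
\numberwithin{equation}{section}

\title{Elementary 2-Galois theory of champs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of McQuillan's 2-Galois correspondence: the finite
\'etale covering champs of a connected champ (stack) are the finite
groupoids with a continuous action of a pro-finite 2-group $\Pi_2$. The
2-group is defined outright as the automorphisms of the fibre functor.
That functor respects internal Homs, so an inverse to it can be written
as a formula, and the formula is checked by Yoneda's lemma. The proof
uses no Galois objects, no group cohomology and no higher topoi, and it
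does not presuppose the theory of $\pi_1$. The continuous Postnikov
cocycle and the universal 2-cover come out as corollaries. A second
chapter treats covers with infinite fibres and compares the resulting
2-group with the one defined by spheres.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{F.A.Q.}

\subsection{The theorem and its proof}

\subsubsection{Which theorem is being proved?}
The 2-Galois correspondence of \cite{McQ}. Let $\cX$ be a connected
pointed champ, algebraic, formal or topological, and let $\Et_2(\cX)$ be
the 2-category of champs over $\cX$ which are locally a product with a
finite groupoid. The theorem says that there is a pro-finite 2-group
$\Pi_2$, given by $\pi_1$, a continuous $\pi_1$-module $\pi_2$ and a
continuous 3-cocycle, such that the fibre functor is an equivalence
\[
\Et_2(\cX)\xrightarrow{\ \sim\ }\Gf(\Pi_2).
\]
It also says that this functor is pro-represented by a system of
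2-Galois covers, and that the equivalence extends to pro-objects. The
full statement is \ref{main}. This is the case that is valid in general
and that is used for the Lefschetz theorems of \cite{McQ}. We assume
neither separation nor local connectedness.

\subsubsection{What is the idea?}
Let $F$ be the fibre functor and $D$ a finite diagram of covers. The
automorphisms of the diagram $FD$ form a finite 2-group $G$, and $\Pi_2$
is the limit of these. For a finite $G$-groupoid $A$ put
\begin{equation}\label{idea}
\Psi(A)=\cHom_G\bigl(\cIsom(D,\un{FD}),\,\un A\bigr),
\end{equation}
where underlining means the constant cover. The fibre functor, together
with its action, commutes with every operation in \eqref{idea}. So the
fibre of $\Psi(A)$ is $\Hom_G(G,A)$, which is $A$. By compactness every
continuous action, and every equivariant map, comes from some $G$.

\subsubsection{What does this save?}
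The proof in \cite{McQ} follows the plan of \cite[V]{SGA1}. It first
constructs quasi-minimal, quasi-Galois and 2-Galois covers. These have
too many automorphisms, so a coherent selection of them, a Postnikov
sequence, is made by Zorn's lemma and shown to be unique by the vanishing
of derived inverse limits. Actions are then reduced to stabilisers by
computations with cochains, and covers are built from cocycles. None of
these steps occurs in the proof of the equivalence given here. The
2-groups $G$ restrict to one another strictly, so there is nothing to
make coherent, and \eqref{idea} builds the covers.

\subsection{Earlier work}

\subsubsection{Is there not already a short proof by higher topoi?}
The shortest earlier route that we know is that of Hoyois \cite{Ho}. He
identifies the finite locally constant sheaves of any $\infty$-topos with
the finite representations of its shape. That theorem holds in all
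degrees, so it is more general than ours. It rests, however, on descent
and on pro-objects in $\infty$-categories \cite{HTT}. Its output is a
pro-$\infty$-groupoid, which still has to be truncated, completed, looped
and rigidified before it is a pro-finite 2-group with a continuous
cocycle, cf.\ \cite[Appendix E]{SAG}. For schemes there is also a recent
condensed proof of the more general exodromy theorem \cite{vD}. It too is
$\infty$-categorical, and it does not recover the pro-finite structure.

The present proof of the equivalence has three inputs: constant champs
commute with finite limits, an inverse system of finite sets is
Mittag-Leffler, and Yoneda's lemma. To write down the cocycle we add that
a surjection of pro-finite groups has a continuous section.

\subsubsection{What is borrowed?}
Defining a fundamental group as the automorphisms of a fibre functor is
due to Grothendieck \cite{SGA1}. Twisting by a torsor of isomorphisms is
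a standard Tannakian device \cite{No,DM}, and torsors under 2-groups are
studied in \cite{Br}. It is classical that forgetting a group action
preserves exponentials, see for instance \cite[\S5]{Ga}. What we add is
the observation that, applied to finite diagrams, these devices already
prove the whole correspondence.

\subsubsection{What about covers with infinite fibres?}
Under local connectivity hypotheses \cite{McQ} also has a pro-discrete
and a topological correspondence. We prove these two equivalences in
\S\ref{S:top}, independently of \S\ref{S:pro}. No novelty is claimed for
the method there, which is the usual nerve argument, cf.\
\cite[\S10]{AM} and \cite[Appendix A]{HA}. For spaces the topological
statement goes back to \cite{PW}.

Throughout, covers are defined by local triviality, which is the general
definition in \cite{McQ}. We do not reprove its comparison with the
homotopy lifting property, nor the Hurewicz-type complements to the
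pro-discrete correspondence.

\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Roman{section}.\alph{subsection}}

\section{Pro-2-Galois theory}\label{S:pro}

\subsection{Covers and their diagrams}

Conventions about diagrams and actions are collected in the appendix.

\begin{setup}\label{setup}
Let $\cX$ be a connected topos and $x$ a point of it. In practice $\cX$
is the small \'etale topos of a connected champ, and $x$ is a geometric
point. The champs \'etale over $\cX$ are the champs in groupoids on this
topos. They form a strict 2-category, with final object $\one$.

We write $\un A$ for the constant champ associated with a groupoid $A$,
and $Y_x$ for the fibre (stalk) of a champ $Y$. Both operations commute
with finite limits, and $\un A_x\simeq A$. A \emph{cover} is a champ which
is locally equivalent to $\un A$ for finite groupoids $A$. The covers
form the 2-category $\Et_2(\cX)$.
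\end{setup}

For diagrams of champs $D,D'$ of the same shape, \ref{diagram}, let
$\cHom(D,D')$ be the champ $U\mapsto\Hom(D|_U,D'|_U)$, and let
$\cIsom(D,D')$ be the sub-champ of equivalences.

\begin{fact}\label{local}
\textup{(a)} A finite diagram of covers is locally equivalent to a
constant one.

\textup{(b)} Fibre products of covers are covers. If $D,D'$ are finite
diagrams of covers of the same shape, then $\cHom(D,D')$ is a cover and
$\cHom(D,D')_x\to\Hom(D_x,D'_x)$ is an equivalence. The same holds for
$\cIsom$.

\textup{(c)} A $1$-cell $f$ between covers is an equivalence if $f_x$ is.
Two sections of a finite locally constant sheaf which agree at $x$ are
equal.
\end{fact}

\begin{proof}
For a finite groupoid $A$ the operation $\Hom(A,-)$ is a finite limit,
so
\begin{equation}\label{consthom}
\un{\Hom(A,B)}\xrightarrow{\ \sim\ }\cHom(\un A,\un B).
\end{equation}
Hence a 1-cell $\un A\to\un B$ is locally isomorphic to a constant one,
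and a 2-cell between constant 1-cells is locally constant. Making the
finitely many vertices, edges and triangles of a diagram constant, in
that order, gives (a).

The Hom between finite diagrams is a finite limit of Homs between their
vertices, so \eqref{consthom} also holds for finite diagrams $A,B$ of
finite groupoids. It identifies the two $\Isom$'s, because over a
non-empty object of $\cX$ a constant 1-cell $\un f$ is an equivalence
only if $f$ is. This proves (b) for constant diagrams, and by (a) that
is enough.

For (c), cover $\cX$ by non-empty objects $U_i$ over which
$f\simeq\un{f_i}$. Those $U_i$ for which $f_i$ is an equivalence do not
meet the others, and $x$ lifts to one of the former. Since $\cX$ is
connected there are no others. For the last assertion, apply this to the
map from the equaliser of the two sections to $\one$.
\end{proof}

\subsection{The fibre functor and its automorphisms}

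Covers are glued from finite groupoids, so up to equivalence they form a
set. We may therefore replace $\Et_2(\cX)$ by an equivalent small full
sub-2-category $\cC$. Replacing each $Y_x$ by a skeleton $FY$ gives a
2-functor $F$ from $\cC$ to finite groupoids, equivalent to the fibre
functor. The reason for doing so is that an equivalence between skeletal
groupoids is strictly invertible.

Regard $\cC$ as a diagram in itself. Its vertices are the 0-cells, its
edges the 1-cells, and its triangles the 2-cells $gf\Rightarrow h$. It is
the directed union of its finite sub-diagrams $D$.

\begin{factdef}\label{Pi}
For finite $D\subset\cC$ the groupoid $G_D:=\Isom(FD,FD)$ is a finite
strict 2-group, and restriction to a smaller $D$ is a strict
homomorphism. Let $\Pi$ be the strict inverse limit of the $G_D$, with
projections $\rho_D:\Pi\to G_D$. It is a pro-finite 2-group, and by
\ref{nat} it is the 2-group of automorphisms of $F$. Its action on $F$
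lifts $F$ to a 2-functor
\[
\Phi:\cC\to\Gf(\Pi).
\]
Explicitly, $\pi\in\Pi$ acts on $FY$ by its component $\pi_Y$, and the
components $\pi_f$ make $Ff$ equivariant. These depend on $\pi$ only
through some $G_D$, so they are continuous. Thus $\Phi D$ is the diagram
$FD$ with $\Pi$ acting through $\rho_D$.
\end{factdef}

The $\rho_D$ need not be surjective. This does no harm, because of

\begin{lem}\label{compact}
Let $\Pi$ be the strict limit of a directed inverse system of finite
$2$-groups $G_i$ and strict homomorphisms. Then
$\Gf(\Pi)=\varinjlim_i\Gf(G_i)$.
\end{lem}

\begin{proof}
Let $S=\varprojlim S_i$ be a directed limit of finite sets, and $T$ a
finite set. A continuous map $S\to T$ factors through the image of $S$ in
some $S_i$, and this image is the image of $S_j$ for all large $j$. So
the set of continuous maps $S\to T$ is $\varinjlim\Hom(S_i,T)$.

Once the underlying finite groupoids are fixed, a cell of $\Gf(\Pi)$
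consists of finitely many such maps, subject to finitely many identities
between such maps. In each case $S$ is a finite fibre product of copies
of $\Ob\,\Pi$ and $\Ar\,\Pi$, and so is the limit of the corresponding
sets for the $G_i$.
\end{proof}

Write $A_\tr$ for a groupoid $A$ with the trivial action of $\Pi$. If
$E,E'$ are finite diagrams of $\Pi$-groupoids, we let $\Pi$ act by
$\sigma\mapsto\pi\sigma\pi^{-1}$ on the groupoid $\Hom(E,E')$ of all
maps, equivariant or not.

\begin{fact}\label{preserve}
The $2$-functor $\Phi$ preserves finite limits. There are equivalences
\begin{gather*}
\Phi\un A\simeq A_\tr,\\
\Phi\,\cHom(D,D')\simeq\Hom(\Phi D,\Phi D'),\qquad
\Phi\,\cIsom(D,D')\simeq\Isom(\Phi D,\Phi D'),
\end{gather*}
natural in the finite groupoid $A$ and in the finite diagrams of covers
$D,D'$. The last two are compatible with evaluation.
\end{fact}

\begin{proof}
By \ref{formal}(a) it is enough, in each case, to give a natural
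equivariant functor whose underlying functor is an equivalence. For
finite limits take the canonical comparison. For constants take
\[
A\to\Hom(\one,\un A)\xrightarrow{\ \Phi\ }\Hom_\Pi(\pt,\Phi\un A).
\]
This is the same thing as an equivariant functor $A_\tr\to\Phi\un A$,
and it lifts $A\simeq\un A_x$. For $\cHom$, apply $\Phi$ to the
evaluation $\cHom(D,D')\times D\to D'$ and transpose by \ref{formal}(b).
The result lifts the equivalence of \ref{local}(b), and it restricts to
the $\Isom$'s.
\end{proof}

\subsection{The pro-2-Galois correspondence}

Call a topological groupoid with continuous $\Pi$-action
\emph{pro-finite} if it is equivalent to the 2-limit of a directed
inverse system in $\Gf(\Pi)$; see also \ref{stone}. The meaning of
2-Galois is recalled in \ref{galois}.

\begin{prop}\label{main}
Let $\cX$ and $x$ be as in \ref{setup}.
\begin{enumerate}
\item[(a)] The fibre functor $\Phi:\Et_2(\cX)\to\Gf(\Pi)$ is an
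equivalence of $2$-categories.
\item[(b)] $\Pi$ is continuously equivalent to the $2$-group $\Pi_2$
defined by Grothendieck's group $\pi_1$, a pro-finite $\pi_1$-module
$\pi_2$, and a continuous normalised cocycle $K_3:\pi_1^3\to\pi_2$.
\item[(c)] There is an inverse system $\hat q$ of $2$-Galois covers, with
an action of $\Pi_2$, such that $\Hom(\hat q,-)$ is equivariantly
equivalent to the fibre functor. On pro-objects, $\Hom(\hat q,-)$ is an
equivalence from $\textup{pro-}\Et_2(\cX)$ to the pro-finite
$\Pi_2$-groupoids.
\end{enumerate}
\end{prop}

We prove (a) here and deduce the rest in \S\ref{SS:post}. Fix a finite
$D\subset\cC$, and write $G=G_D$ and $\rho=\rho_D$. The 2-group $G$ acts
on $FD$, and so by composition on the cover
\[
P:=\cIsom(D,\un{FD}).
\]
Since $G$ is finite, an action of $G$ is a finite diagram, \ref{nat}. So
\ref{local}(b) gives a 2-functor
\[
\Psi:\Gf(G)\to\Et_2(\cX),\qquad \Psi(A):=\cHom_G(P,\un A).
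\]
For a vertex $Y$ of $D$ the evaluation $P\times Y\to\un{FY}$ is
$G$-equivariant, with $G$ acting trivially on $Y$. Its transpose is a
1-cell
\[
\ev_Y:Y\to\Psi(FY),\qquad y\mapsto\bigl(p\mapsto p_Y(y)\bigr).
\]

\begin{fact}\label{twist}
There is an equivalence $\eta_A:\rho^*A\to\Phi\Psi(A)$, natural in $A$.
For each vertex $Y$ of $D$ we have $\Phi(\ev_Y)\cong\eta_{FY}$, and
$\ev_Y$ is an equivalence.
\end{fact}

\begin{proof}
By \ref{preserve}, $\Phi P\simeq\Isom(\Phi D,(FD)_\tr)$, and by
naturality this equivalence respects the action of $G$. The right side is
the groupoid $G$, on which $h\in G$ and $\pi\in\Pi$ act by
$g\mapsto hg\rho(\pi)^{-1}$. Applying \ref{preserve} again gives
\[
\Phi\Psi(A)\simeq\Hom_G(G,A_\tr),\qquad (\pi u)(g)=u\bigl(g\rho(\pi)\bigr),
\]
naturally in $A$. By Yoneda's lemma, \ref{formal}(c), the functor
$\eta_A:a\mapsto(g\mapsto ga)$ is a natural equivalence from $\rho^*A$ to
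this $\Pi$-groupoid.

Our identifications are compatible with evaluation. So they carry
$\Phi(\ev_Y)$ to the transpose of the equivariant functor
\[
\Isom(\Phi D,(FD)_\tr)\times\Phi Y\to(FY)_\tr,\qquad(g,y)\mapsto g_Y(y),
\]
and that transpose is $\eta_{FY}$. In particular $\ev_Y$ is an
equivalence at $x$, and hence an equivalence by \ref{local}(c).
\end{proof}

\begin{proof}[Proof of \ref{main}\textup{(a)}]
\emph{$0$-cells.} By \ref{compact} every finite $\Pi$-groupoid is
$\rho_D^*A$ for some $D$ and $A$. By \ref{twist} it is equivalent to
$\Phi\Psi(A)$.

\emph{$1$-cells.} Let $\phi:\Phi Y\to\Phi Z$ be equivariant. By
\ref{compact} there is a $D$ containing $Y$ and $Z$, and a
$G_D$-equivariant $\psi:FY\to FZ$, with $\phi=\rho_D^*\psi$. Put
$f=\ev_Z^{-1}\circ\Psi(\psi)\circ\ev_Y$. By \ref{twist},
\[
\Phi f\ \cong\ \eta_{FZ}^{-1}\circ\Phi\Psi(\psi)\circ\eta_{FY}\ \cong\
\rho_D^*\psi=\phi .
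\]

\emph{$2$-cells.} View $f,f':Y\to Z$ as sections of $H=\cHom(Y,Z)$, and
let $K=\one\times_H\one$ be their fibre product. This is a finite locally
constant sheaf, and its sections are the 2-cells $f\Rightarrow f'$. By
\ref{preserve}, the 2-cells $\Phi f\Rightarrow\Phi f'$ are likewise the
fixed points of the set $\Phi K$, that is, the 1-cells
$\Phi\one\to\Phi K$. By the previous step each of these comes from a
section of $K$, and by \ref{local}(c) the section is unique.
\end{proof}

\subsection{The Postnikov class and the universal 2-cover}\label{SS:post}

What remains concerns only the pro-finite 2-group $\Pi$.

\begin{proof}[Proof of \ref{main}\textup{(b)}]
Let $L$ be the pro-finite group of arrows of $\Pi$ with source $1$, and
$\partial:L\to\Ob\,\Pi$ the target map. Put
$\pi_1=\operatorname{coker}\partial$ and $\pi_2=\ker\partial$, with
$\pi_1$ acting by conjugation. A surjection of pro-finite groups has a
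continuous set-theoretic section \cite[I.1.2, Proposition 1]{Se}. Choose
such sections $s:\pi_1\to\Ob\,\Pi$ and $t:\partial L\to L$, both sending
$1$ to $1$. Any two isomorphic objects $g,g'$ are then joined by the
arrow $t(g'g^{-1})\cdot g$. It depends continuously on $(g,g')$, and it
is the identity when $g=g'$.

In particular we get continuous families of arrows
\[
s(\tau)s(\omega)\to s(\tau\omega)\qquad\text{and}\qquad s([g])\to g.
\]
These are the only choices made in passing from a 2-group to its
skeleton \cite[\S8.3]{BL}. The failure of the first family to be
associative is the cocycle $K_3$, and that family makes $s$ a
homomorphism $\Pi_2\to\Pi$. The second family supplies a quasi-inverse.
So all of these are continuous.

Finally, restrict (a) to covers whose fibre is a set. It then identifies
the finite representable covers with the finite continuous $\pi_1$-sets,
so $\pi_1$ is Grothendieck's group.
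\end{proof}

From now on we identify $\Gf(\Pi)$ with $\Gf(\Pi_2)$.

\begin{defn}[\cite{McQ}]\label{galois}
For a connected cover $q$, let $\bar q$ be its sheaf of isomorphism
classes. Then $q$ is \emph{$2$-Galois} if $\bar q$ is a Galois cover whose
group lifts to a group of classes of automorphisms of $q$, the stabiliser
of $q$ relative to $\cX$ is constant, and every finite representable
cover of $q$ is pulled back from $\bar q$.
\end{defn}

\begin{proof}[Proof of \ref{main}\textup{(c)}]
Let $M\subset\pi_2$ be an open submodule. Every sufficiently small open
normal subgroup $N\subset\pi_1$ acts trivially on $\pi_2/M$, and
$K_3\bmod M$ factors through $(\pi_1/N)^3$. So $\Pi_2$ is the strict
limit of the finite 2-groups
\[
Q_i=(\pi_1/N,\ \pi_2/M,\ K_3),\qquad i=(N,M).
\]
Under left translation the $Q_i$ are an inverse system in $\Gf(\Pi_2)$,
on which $\Pi_2$ also acts by right translation. Let $\hat q=(q_i)$ be
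the system of covers, with its action, which corresponds to it by (a).

Each $q_i$ is 2-Galois. Indeed $\bar q_i$ has fibre $\pi_1/N$, and right
translation both lifts the Galois group and trivialises the stabiliser. A
representable cover of $q_i$ corresponds to a faithful equivariant
functor $B\to Q_i$. For $b\in B$ the composite
$\pi_2\to\Aut(b)\hookrightarrow\pi_2/M$ is onto, so $\Aut(b)=\pi_2/M$.
Hence $B\simeq Q_i\times_{\pi_0Q_i}\pi_0B$, as required.

Let $Y$ be a cover. By \ref{compact} the action on $A=\Phi Y$ comes from
$Q_i$ for large $i$. By (a), \ref{compact} and Yoneda's lemma,
\[
\varinjlim_i\Hom(q_i,Y)\simeq
\varinjlim_i\varinjlim_{j\ge i}\Hom_{Q_j}(Q_i,A)
=\varinjlim_i\Hom_{Q_i}(Q_i,A)\simeq A,
\]
naturally and equivariantly. So $\Hom(\hat q,-)\simeq\Phi$. On a
pro-object $(Y_\alpha)$ this functor therefore has the value
$\varprojlim\Phi Y_\alpha$.

By (a), it only remains to see that taking the 2-limit is fully faithful
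on $\text{pro-}\Gf(\Pi_2)$. By the universal property of the limit in the
target, this reduces to
\begin{equation}\label{pro}
\Hom_{\Pi_2}\bigl(\varprojlim A_\alpha,B\bigr)\simeq
\varinjlim\Hom_{\Pi_2}(A_\alpha,B)
\end{equation}
for finite $B$, with continuous maps on the left. For a finite set $J$ of
indices with a greatest element, let $A_J$ be the 2-limit over $J$. It is
finite and equivalent to $A_{\max J}$, and $\varprojlim A_\alpha$ is the
strict limit of the $A_J$. So \eqref{pro} follows from the description of
continuous maps in the proof of \ref{compact}.
\end{proof}

This completes the proof. We end the chapter with two comparisons with
the formulation in \cite{McQ}.

\begin{warning}\label{stone}
In \cite{McQ} the target of (c) is introduced as all groupoids whose
space of arrows is compact, separated and totally disconnected. These are
then identified with the pro-objects of $\Gf(\Pi_2)$, and the
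correspondence is proved in the latter form. It has to be read in that
form, as we have done, because the first class is larger.

For example, take the equivalence relation on $\{0,1\}^{\mathbb N}$
defined by binary expansion, with the trivial action. Its quotient
$[0,1]$ is connected, so a continuous functor to a finite groupoid sends
all objects to one isomorphism class. In a pro-finite groupoid, by
compactness, two objects which are isomorphic at every finite stage are
isomorphic. So this groupoid is not pro-finite.
\end{warning}

\begin{scholion}
In \cite{McQ}, $\Pi_2$ is defined from a \emph{Postnikov sequence}. In our
language this is an inverse system $(q'_i)$ of 2-Galois covers which
dominates every connected cover, together with compatible actions of
finite skeletal 2-groups $Q'_i$ whose orbit maps $Q'_i\to Fq'_i$ are
equivalences. One then takes $\Pi'=\varprojlim Q'_i$. Our $\hat q$ is such
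a sequence. Let us check that any other gives the same result.

By compactness $\varprojlim Fq'_i$ has an object $y$. Consider evaluation
at $y$,
\[
\varinjlim\Hom(q'_i,Y)\to FY.
\]
It is essentially surjective by domination and transitivity, and it is
faithful because the $q'_i$ are connected. To see that it is full, let
$f,g:q'_i\to Y$. The isomorphisms between $f$ and $g$ form a
representable cover of $q'_i$, which is pulled back from some
$W\to\bar q'_i$. An isomorphism $f(y)\to g(y)$ is a point $w\in FW$ over
$y$. Some $q'_j\to W$ with $j\ge i$ sends $y$ to $w$. It is a map over
$\bar q'_i$, since this is so at $y$. So the isomorphism extends over
$q'_j$.

Thus $(q'_i)$ pro-represents $F$, and is equivalent to $\hat q$. By
Yoneda's lemma $\Pi\simeq\varprojlim Fq'_i$. The action of $\Pi'$ on $F$
is therefore a continuous homomorphism $\Pi'\to\Pi\simeq\Pi_2$ which is
bijective on $\pi_1$ and $\pi_2$. Both ends are skeletal and compact, so
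it is an isomorphism.
\end{scholion}

\section{Topological 2-Galois theory}\label{S:top}

\subsection{The pro-discrete correspondence}

\begin{setup}\label{setup2}
Keep \ref{setup}, and let $\Et_2^{\disc}(\cX)$ be the 2-category of
locally constant champs with arbitrary groupoids as fibres. Call an
object $U$ of $\cX$ \emph{simply connected} if $A\to\un A(U)$ is an
equivalence for every groupoid $A$. This says that $U$ is connected and
that torsors on it under constant groups are trivial. Suppose that $\cX$
is generated by a small full subcategory $S$ of simply connected objects.
\end{setup}

We use two standard results. First, the 2-category of champs on a site
depends only on its topos \cite[II.3.5.1]{Gi}. Second, a simplicial set
$B$ has a fundamental 2-groupoid $W(B)$. It is the strict 2-groupoid
generated by the vertices, edges and triangles of $B$, with degenerate
simplices as identities and one relation for each tetrahedron, and it
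has the same 2-type as $B$ \cite{MS}.

\begin{prop}\label{prodisc}
There is a directed inverse system of $2$-groups $\Pi_R$ such that the
fibre functor gives an equivalence
$\Et_2^{\disc}(\cX)\simeq\varinjlim_R\Grpd(\Pi_R)$.
\end{prop}

\begin{proof}
Let $R$ run through the sieves in $S$ whose objects cover $\cX$. These
are closed under finite intersection, and each of them generates $\cX$.
Let $\cC_R$ consist of the champs which are constant over every $U\in R$.
Then $\Et_2^{\disc}(\cX)$ is the directed union of the $\cC_R$.

Use $R$ as a site for $\cX$. By simple connectedness, a member of $\cC_R$
is a 2-functor $R^\op\to\Grpd$ which sends all arrows to equivalences.
Conversely, such a 2-functor $Y$ agrees on each $R/U$ with the champ
$\un{Y(U)}$. So it is a champ, and it lies in $\cC_R$.

If we normalise $Y$ and replace its values by skeleta, it becomes a
representation of the generators and relations of $W(NR^\op)$, where $N$
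denotes the nerve. Maps between representations need only be given on
generators. So $\cC_R$ is equivalent to the 2-category of 2-functors
$W(NR^\op)\to\Grpd$.

The nerve is connected because $\cX$ is. To point it compatibly, let
$R_x$ be the category of pairs $(U\in R,\ u\in U_x)$. This is cofiltered,
so its nerve is contractible. The mapping cone $B_R$ of
$NR_x^\op\to NR^\op$ is thus equivalent to $NR^\op$, pointed by its
vertex, and functorial in $R$. Let $\Pi_R$ be the 2-group of
automorphisms of this vertex in $W(B_R)$. Evaluation at the vertex is the
fibre functor, and it gives equivalences $\cC_R\simeq\Grpd(\Pi_R)$ which
are compatible with shrinking $R$.
\end{proof}

\subsection{Comparison with spheres}

Now let $\cX$ be a topological champ, presented by an \'etale groupoid
with nerve $X_\bullet$. Its homotopy type is $|\cX|=\hocolim X_\bullet$,
and the homotopy groups of $|\cX|$ are those defined by pointed spheres
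in $\cX$ \cite{Noo}. We need two descent results for a space $T$. The
homotopy colimit of a basis of open sets, ordered by inclusion, is weakly
equivalent to $T$ \cite[A.3.1]{HA}. So is that of the \v Cech nerve of a
map to $T$ with local sections \cite{DI}.

\begin{prop}\label{top}
Let $\cX$ be connected, locally $1$-connected and semi-locally
$2$-connected, and let $\Pi_2$ be the fundamental $2$-group of $|\cX|$.
Then the fibre functor is an equivalence
$\Et_2^{\disc}(\cX)\simeq\Grpd(\Pi_2)$. It is represented by a cover
$\cX_2$ whose $2$-group of automorphisms is $\Pi_2$.
\end{prop}

\begin{proof}
Take for $S$ the 1-connected open subsets $U$ of the atlas for which
$\pi_2(U)\to\pi_2(\cX)$ is zero, with all maps over $\cX$. Let $R$ be as
above.

We first show that $\hocolim_{U\in R}U\simeq|\cX|$. Let $T$ be a space
\'etale over $\cX$, and $\mathcal B$ the basis of those open sets of $T$
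which are isomorphic over $\cX$ to objects of $R$. Consider the
bisimplicial space which has one copy of $V_0$ for each chain
\[
V_0\subset\dots\subset V_m\to U_0\to\dots\to U_n,\qquad
V_i\in\mathcal B,\quad U_j\in R.
\]
The category of objects of $R$ under $V_m$ has an initial object. So
realising first in $n$ gives $\hocolim_{\mathcal B}V\simeq T$. The maps
$V\to U_0$ index a basis of $U_0\times_\cX T$. So realising first in $m$
gives $\hocolim_RU\times_\cX T$. Taking $T=X_k$ for each $k$, and using
\v Cech descent on each $U$, we obtain
\[
|\cX|\ \simeq\ \hocolim_k\,\hocolim_{U\in R}\,U\times_\cX X_k\ \simeq\
\hocolim_{U\in R}U .
\]

Collapsing each $U$ to a point now gives a map $|\cX|\to NR$, compatible
with shrinking $R$. Let $K$ be a space with no homotopy above degree 2.
Since $U$ is 1-connected, the space of pointed maps $U\to K$ is
equivalent to the set $\Hom(\pi_2U,\pi_2K)$. So $K\to\Map(U,K)$ is an
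equivalence onto the components of those maps which vanish on $\pi_2$.
Taking the homotopy limit over $R$, we find that
$\Map(NR,K)\to\Map(|\cX|,K)$ is an equivalence onto the components of
those maps which vanish on every $\pi_2(U)$. By the choice of $S$ these
are all the components.

So $|\cX|\to NR$ is an equivalence of 2-types for every $R$. The system
$\Pi_R$ is therefore constant up to equivalence, with value $\Pi_2$, and
\ref{prodisc} gives the first assertion. Let $\cX_2$ correspond to
$\Pi_2$ acting on itself. The second assertion is then Yoneda's lemma.
\end{proof}

\appendix
\renewcommand{\thesection}{\Alph{section}}
\renewcommand{\thesubsection}{\Alph{section}.\roman{subsection}}

\section{Conventions on 2-categories}

All 2-cells are invertible. Unless they are called strict, 2-functors,
natural transformations, actions and limits are meant in the weak sense.
A groupoid is finite if it has finitely many objects and arrows.
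Everything below is standard, see \cite{JY}.

\subsection{Diagrams}

\begin{defn}\label{diagram}
A \emph{shape} consists of vertices, directed edges between them, and
triangles. Each triangle $t$ has edges $a:i\to j$, $b:j\to k$ and
$c:i\to k$. A \emph{diagram} $D$ in a strict 2-category assigns to these
0-cells $D_i$, 1-cells $D_a:D_i\to D_j$ and 2-cells
$D_t:D_bD_a\Rightarrow D_c$, subject to no condition. It is \emph{finite}
if its shape is.

A \emph{map} $\sigma:D\to D'$ consists of 1-cells $\sigma_i:D_i\to D'_i$
and 2-cells $\sigma_a:\sigma_jD_a\Rightarrow D'_a\sigma_i$ such that, for
every triangle,
\[
\sigma_c\circ(\sigma_kD_t)=
(D'_t\sigma_i)\circ(D'_b\sigma_a)\circ(\sigma_bD_a).
\]
A 2-cell $\sigma\Rightarrow\tau$ consists of 2-cells
$m_i:\sigma_i\Rightarrow\tau_i$ with
$\tau_a\circ(m_jD_a)=(D'_am_i)\circ\sigma_a$.
\end{defn}

Maps compose by pasting, and the diagrams of a given shape form a strict
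2-category. A map is an equivalence, respectively strictly invertible,
exactly when all the $\sigma_i$ are. Any 2-functor induces a 2-functor on
diagrams. For a finite shape, the definition exhibits $\Hom(D,D')$ as a
finite limit of the groupoids $\Hom(D_i,D'_j)$.

\begin{fact}\label{nat}
Give a small $2$-category $J$ the shape formed by its $0$-cells, its
$1$-cells and its $2$-cells $ba\Rightarrow c$. Then a $2$-functor on $J$
defines a diagram, and the maps between two such diagrams are the natural
transformations.
\end{fact}

\begin{proof}
The triangles whose 2-cell is an identity express compatibility with
composition, and this forces compatibility with units. The triangles with
$b$ an identity then express naturality in 2-cells. Conversely these
conditions give the equation for every triangle.
\end{proof}

\subsection{Actions}

An action of a 2-group $G$ is a 2-functor on the one-object 2-category
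defined by $G$. By \ref{nat}, the groupoid $\Hom_G$ of equivariant maps
is a Hom of diagrams, and the shape is finite if $G$ is. Our actions are
on the left, while those of \cite{McQ} are on the right. Inversion
exchanges the two. For pro-finite $\Pi$, the 2-category $\Gf(\Pi)$
consists of finite groupoids with an action, all structure maps of
actions and of equivariant functors being continuous.

\begin{fact}\label{formal}
\textup{(a)} Finite limits in $\Gf(\Pi)$ are computed on the underlying
groupoids. An equivariant functor which is an equivalence of groupoids is
an equivalence in $\Gf(\Pi)$.

\textup{(b)} Let $\Pi$ be strict, $T$ a $0$-cell of $\Gf(\Pi)$, and
$E,E'$ finite diagrams in it of the same shape. Then equivariant maps
$T\times E\to E'$ correspond naturally to equivariant functors
$T\to\Hom(E,E')$, where $\Pi$ acts on the target by conjugation.

\textup{(c)} For a $G$-groupoid $A$, let $G$ act on $\Hom_G(G,A)$ by
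$(hu)(g)=u(gh)$. Then $a\mapsto(g\mapsto ga)$ is an equivalence of
$G$-groupoids $A\to\Hom_G(G,A)$, natural in $A$, with quasi-inverse
$u\mapsto u(1)$.
\end{fact}

\begin{proof}
In (a), the structure maps of a limit or of a quasi-inverse are finite
pastings of the given ones, so they are continuous. In (b), either side
is a functor $t\mapsto\sigma_t$ to the maps $E\to E'$, together with
equivariance data. These data are isomorphisms
$\pi\sigma_t\cong\sigma_{\pi t}\pi$ on one side and
$\pi\sigma_t\pi^{-1}\cong\sigma_{\pi t}$ on the other, and composing with
$\pi^{-1}$ matches them and their axioms. Part (c) is Yoneda's lemma for
a 2-category with one object \cite[Chapter 8]{JY}.
\end{proof}

\end{document}
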